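# Solving the Moral Hazard Problem at Every Reservation Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study moral hazard with a risk-averse agent and limited liability. The first-order approach (FOA) is known to be valid when reservation utility is high enough. For the standard output distributions, we determine how high is enough and what replaces the FOA when it fails.

With CARA utility or constant relative risk aversion of at least one, validity has an exact threshold. With Poisson, binomial, geometric, or gamma output and quadratic cost, the FOA is valid at every nonnegative reservation wage. With Gaussian output and cost $\kappa a^2/2$, it is valid for every action once reservation utility reaches $(1-\pi/4)\kappa\sigma^2$, and this constant is sharp. When the FOA fails in these models, it misses a single deviation, and four first-order conditions are necessary and sufficient for the optimal contract.

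## 1 Introduction

A principal wants an agent to take a hidden action, and can pay her only as a function of noisy output. The contract must make that action better for the agent than each of a continuum of alternatives. The first-order approach keeps only her first-order condition, and delivers the formula of Holmström (1979). Mirrlees (1999) showed that the resulting contract may fail to implement the action.

The classic justifications of Rogerson (1985) and Jewitt (1988) make the agent's objective concave. They do not cover Gaussian output with a binding wage floor. Azevedo and Wolff (2025) recently proved that, under conditions on the lower tail of the score, concavity returns when reservation utility is sufficiently high. Their theorem does not say how high, and it fixes the intended action. Their numerical experiments suggest much more: the approach works at nearly all positive reservation wages, including when the agent's objective is not concave. Where it fails, their fast algorithm adds constraints heuristically, with no guarantee of termination.

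This paper gives exact results at finite reservation utility.

1. **Validity has a threshold.** Raising reservation utility weakly lowers the gain from every deviation (Theorem 1(i)). The condition on preferences that we use for this is also necessary (Proposition 2).
2. **The threshold has sharp closed-form bounds.** The bounds do not depend on preferences (Theorem 1(ii) and Corollary 1). They can be taken uniform in the intended action, so they also settle the principal's choice of action. The Gaussian bound extends to many tasks.
3. **Below the threshold, one more constraint suffices.** The agent has at most two best responses. First-order conditions at these two actions characterize the optimal contract, with no global check (Theorem 2). The second action can be found by bisection.

The proofs count sign changes and never require the agent's objective to be concave.

Section 2 works through an example. Sections 3 and 4 give the model and the results, and Section 5 proves the theorems. Section 6 contains applications. Section 7 discusses the assumptions and earlier work. Supporting proofs are in the appendix.

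## 2 Clarifying Example

Take the leading example of Azevedo and Wolff (2025). Output is $N(a,\sigma^2)$, effort costs $c(a)=\kappa a^2/2$, and utility is logarithmic. Measure utility so that a zero wage gives zero. The first-order approach proposes a call option. The utility $v(y)$ that it delivers is zero up to a strike and concave afterwards.

The cost of effort has an unbiased estimator, $\hat c(y)=\kappa(y^2-\sigma^2)/2$. If the intended action gives the agent utility $U_0$, her gain from switching to action $a$ is therefore
$$\mathbb E_a\big[v(y)-\hat c(y)-U_0\big].$$
By a version of Descartes' rule of signs, this function of $a$ has no more zeros than the bracket has sign changes. The agent's first-order condition places a double zero at the intended action.

Suppose that $U_0\ge\kappa\sigma^2/2$, so that $\hat c+U_0\ge0$. The bracket can then be positive only past the strike, where it is concave. It changes sign at most twice, the double zero accounts for both changes, and no deviation is profitable.

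If $U_0$ is smaller, the bracket is also positive on a second interval, around $y=0$. There are now at most four sign changes. This leaves room for one more double zero, that is, one more best response.

Corollary 1 lowers the constant $1/2$ to $1-\pi/4$. In the calibration of Azevedo and Wolff, $\kappa\sigma^2=1/6$ and initial wealth is 50,000 dollars. The first-order approach is thus valid, for every positive intended action, at every reservation wage of at least 1,821 dollars.

## 3 Model

### 3.1 Model

The agent chooses an action $a$ from an interval $\mathcal A$ at cost $c(a)$. Output $y$ has a positive density $f(y\mid a)$ with respect to a measure $\nu$. We fix an interior **intended action** $a_0$. We write $\mathbb E_a$ for expectation under $a$, and $\mathbb E=\mathbb E_{a_0}$. The **score** is $s(y)=f_a(y\mid a_0)/f(y\mid a_0)$.

The agent has initial wealth $w_0$ and utility $u$ over final wealth. We normalize $u(w_0)=0$ and put $\bar u=\sup u$. Delivering utility $x\in[0,\bar u)$ requires the wage $K(x)=u^{-1}(x)-w_0\ge0$.

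A **contract** is a measurable function $v(y)\in[0,\bar u)$ such that $\mathbb EK(v)<\infty$ and $\mathbb E_av<\infty$ for all $a$. The agent's payoff is $U(v,a)=\mathbb E_av-c(a)$. The **cost-minimization problem** is to minimize $\mathbb EK(v)$ subject to
$$U(v,a_0)\ge\bar U,\tag{IR}$$
$$U(v,a_0)\ge U(v,a)\quad\text{for all }a\in\mathcal A.\tag{GIC}$$
With our normalization, $\bar U\ge0$ means that the reservation wage is nonnegative. The **relaxed problem** replaces (GIC) by
$$\mathbb E[vs]=c'(a_0).\tag{LIC}$$
Appendix A.1 shows that (GIC) implies (LIC). The **first-order approach is valid** if the solution of the relaxed problem satisfies (GIC). Statements about validity always refer to reservation utilities at which the relaxed problem is feasible.

### 3.2 Assumptions and notation

**Maintained assumptions.** The cost is differentiable with $c'(a_0)>0$; it need not be convex. The family $f$ is differentiable in quadratic mean at $a_0$, so the score has mean zero and finite variance. This variance is positive, and $\mathbb E_a|s|<\infty$ for all $a$.

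Utility is $C^3$, with $u'>0$, $u''<0$, and $u'(W)\to0$ as $W\to\infty$. Absolute risk aversion $A=-u''/u'$ and prudence $P=-u'''/u''$ satisfy the condition of Jewitt (1988), $P\le3A$. This covers CARA, log utility, and CRRA with coefficient $\gamma\ge1/2$. We call $\gamma=1/2$ **square-root utility**.

**Notation.** Evaluating the right-hand sides at wealth $w_0+K(x)$, we have
$$K'(x)=\frac1{u'},\qquad (\log K'')'(x)=\frac{3A-P}{u'}.$$
So $K'$ is convex and increases from $m_0=1/u'(w_0)$ to infinity. We set $K'=\infty$ on $[\bar u,\infty)$. Since $K''\ge K''(0)>0$, every contract has $\mathbb Ev^2<\infty$.

The **link function** is $\ell(z)=(K')^{-1}(\max\{z,m_0\})$. It satisfies $\ell(z)\le z_+/K''(0)$ and
$$\ell(z)>x\iff z>K'(x)\qquad\text{for every }x\ge0.\tag{1}$$
A contract $\ell(\lambda+\mu s)$ is **canonical**. Let $I$ be the smallest interval containing all values of the score.

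**Condition 1 (Convex likelihood ratios).** For each $a$, the law of $s$ under $a$ has a density $r_a$ with respect to its law under $a_0$, and $r_a$ is a convex function on $I$.

This holds in every one-parameter exponential family, where $r_a$ is the exponential of an affine function. It is not confined to such families. For example, logistic location noise gives $r_a=e^{a-a_0}\big[F+e^{a-a_0}(1-F)\big]^{-2}$ with $F=(1+s)/2$.

**Condition 2 (Monotone curvature).** The ratio $(3A-P)/u'$ is nondecreasing in wealth. Equivalently, $K''$ is log-convex.

This holds for CARA, for square-root utility, and for CRRA with $\gamma\ge1$.

**Condition 3 (Estimable cost).**

(a) Output is real, $\mathcal A$ is compact, and $f(y\mid a)=e^{ay-\psi(a)}$ for $a$ in an open interval $\Theta\supset\mathcal A$. The measure $\nu$ is not concentrated on four or fewer points.

(b) We have $c(a)=\mathbb E_a\hat c(y)$, where $\hat c$ is strictly convex and integrable under every $a\in\Theta$.

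Labeling actions by the natural parameter is only a convention. In the usual parametrizations, Condition 3 holds with quadratic cost for Gaussian, Poisson, geometric, and gamma output, and for binomial output with at least four trials (Table 1).

Under Condition 3(a), and for $v$ satisfying (LIC), define
$$h_a=\frac{r_a-1-(a-a_0)s}{(a-a_0)^2},\qquad D_v(a)=\frac{U(v,a)-U(v,a_0)}{(a-a_0)^2}.$$
Both are extended to $a=a_0$ by continuity. Each $h_a$ is strictly convex in $y$ and has mean zero. Given (LIC), constraint (GIC) says that $D_v\le0$ on $\mathcal A$.

## 4 Main Results

A **convex benchmark** is a convex function $q:I\to[0,\infty)$ such that $\mathbb Eq(s)^2<\infty$ and $a_0$ maximizes $U(q,a)=\mathbb E_aq(s)-c(a)$. This definition does not involve the utility function, and $q$ may exceed $\bar u$.

**Theorem 1 (When the first-order approach is valid).** *Assume Condition 1, and let $v_{\bar U}$ solve the relaxed problem.*

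*(i) Under Condition 2, the gain $U(v_{\bar U},a)-U(v_{\bar U},a_0)$ is nonincreasing in $\bar U$ for every action $a$. Hence there is a threshold $U^*\in[-\infty,\infty]$ such that the first-order approach fails for $\bar U<U^*$ and is valid for $\bar U>U^*$.*

*(ii) The first-order approach is valid if some convex benchmark has $U(q,a_0)\le\bar U$. With square-root utility and binding (IR), this condition is also necessary.*

Part (ii) does not need Condition 2. It shows that the square-root agent is the worst case. For the closed forms, let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put
$$b(x)=\frac{x}{\Phi(x)-1/2},\quad b(0)=\sqrt{2\pi},\qquad \rho(x)=b(x)\phi(x)+\frac{x^2}2-\frac{b(x)^2}8 .$$

**Corollary 1 (Closed-form bounds).** *The following hold for every utility function satisfying the maintained assumptions and every initial wealth.*

*(i) Let output be Poisson, binomial, geometric, gamma, or lognormal, and let $c$ be a finite positive combination of the powers in Table 1. Then the first-order approach is valid whenever $\bar U\ge0$.*

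*(ii) Let output be $N(a,\sigma^2)$, with $c(a)=\kappa a^2/2$ and $a_0>0$. Choose $x$ with $b(x)\Phi(x)=a_0/\sigma$. Then the first-order approach is valid whenever $\bar U\ge\rho(x)\kappa\sigma^2$. In particular, it is valid for every $a_0>0$ whenever*
$$\bar U\ge\Big(1-\frac\pi4\Big)\kappa\sigma^2 .$$

*Neither bound in (ii) can be lowered. If $\mathcal A\supseteq(0,\infty)$, then for square-root utility and large $w_0$ the exact threshold is $U^*=\rho(x)\kappa\sigma^2$, and $\max\rho=\rho(0)=1-\pi/4$.*

The second theorem applies at every reservation utility.

**Theorem 2 (Two actions suffice).** *Assume Condition 3, and suppose that the cost-minimization problem is feasible.*

*(i) The problem has an almost everywhere unique solution $v^*$. Under $v^*$, the agent has at most one best response other than $a_0$.*

*(ii) If the first-order approach fails, there are $\lambda\ge0$, $\mu\in\mathbb R$, $\eta>0$, and $\hat a\in\mathcal A$ such that $v^*$ is the contract*
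$$v=\ell(\lambda+\mu s-\eta h_{\hat a})\tag{2}$$
*and*
$$\begin{aligned}&\text{(IR), with equality if }\lambda>0;&\quad&\text{(LIC)};\\&D_v(\hat a)=0;&&D_v'(\hat a)(a-\hat a)\le0\ \text{ for all }a\in\mathcal A.\end{aligned}\tag{3}$$

*(iii) Conversely, every contract of the form (2) that has $\lambda,\eta\ge0$ and satisfies (3) equals $v^*$.*

For interior $\hat a\ne a_0$, the second line of (3) reads $U(v,\hat a)=U(v,a_0)$ and $U_a(v,\hat a)=0$. In that case, after renaming the multipliers, the wage satisfies
$$\frac1{u'(w_0+w(y))}=\max\Big\{m_0,\ \lambda+\mu\,s(y)+\eta\Big(1-\frac{f(y\mid\hat a)}{f(y\mid a_0)}\Big)\Big\}.$$
If $\hat a=a_0$, the two best responses have merged, and the second line of (3) reads $U_{aa}=U_{aaa}=0$ at $a_0$.

## 5 Proof of the Main Results

We first describe the solution in terms of multipliers. Theorem 1 then follows from a comparison with two sign changes, and Theorem 2 from a comparison with four.

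### 5.1 Solution to the Relaxed Problems

For a closed set $B\subseteq\mathcal A$, let $\mathcal P(B)$ be the relaxed problem with the additional constraints $D_v(a)\le0$ for $a\in B$. Thus $\mathcal P(\emptyset)$ is the relaxed problem and $\mathcal P(\mathcal A)$ is the cost-minimization problem.

**Proposition 1 (Multipliers).** *Suppose that $B=\emptyset$, or that Condition 3(a) holds and $c$ is $C^2$. If $\mathcal P(B)$ is feasible, it has an almost everywhere unique solution*
$$v=\ell(g),\qquad g=\lambda+\mu s-\int_Bh_a\,d\eta(a).$$
*Here $\lambda\ge0$, (IR) binds if $\lambda>0$, and $\eta$ is a finite nonnegative measure concentrated on $\{D_v=0\}$. Conversely, any feasible contract with these properties is the solution. If $B=\emptyset$, then $\mu>0$.*

The case $B=\emptyset$ is standard (Jewitt, Kadan, and Swinkels 2008; Azevedo and Wolff 2025). Appendix A.2 proves both cases. The key feature is that $g$ is concave in the score.

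### 5.2 Validity Above the Threshold

**Lemma 1 (Comparison).** *Assume Condition 1. Let $v=\ell(\lambda+\mu s)$, and let $q:I\to[0,\infty)$ satisfy $\mathbb Eq(s)^2<\infty$, $\mathbb E[qs]=\mathbb E[vs]$, and $d:=\mathbb Ev-\mathbb Eq\ge0$. If the extended-valued function $t\mapsto K'(q(t)+d)$ is convex, then*
$$\mathbb E_av-\mathbb Ev\le\mathbb E_aq-\mathbb Eq\qquad\text{for all }a\in\mathcal A.$$

*Proof.* We may assume $\mathbb E_aq<\infty$. Let $\delta(t)=\ell(\lambda+\mu t)-q(t)-d$. Then $\mathbb E\delta(s)=\mathbb E[s\delta(s)]=0$, and we must show that $\mathbb E[\delta(s)r_a(s)]\le0$. By (1),
$$J:=\{t\in I:\delta(t)>0\}=\{t\in I:\lambda+\mu t>K'(q(t)+d)\}.$$
This set is an interval, because it is where a concave function is positive.

If $\delta(s)=0$ almost surely, we are done. Otherwise, weighting the law of $s$ by the positive and by the negative part of $\delta$ gives two nonzero measures with the same mass and the same mean. The second measure must therefore charge both sides of $J$. So the endpoints $t_1\le t_2$ of $J$ belong to $I$.

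Let $l$ be the affine function that agrees with $r_a$ at $t_1$ and $t_2$. If $t_1=t_2$, this point is interior to $I$, and we take a supporting line. Convexity gives $r_a\le l$ on $[t_1,t_2]$ and $r_a\ge l$ outside $(t_1,t_2)$. Hence $\delta\cdot(r_a-l)\le0$ on $I$, and $\mathbb E[\delta r_a]\le\mathbb E[\delta l]=0$. ∎

*Proof of Theorem 1.* (i) Let $v_1,v_2$ solve the relaxed problem at $\bar U_1<\bar U_2$. If $U(v_1,a_0)\ge\bar U_2$, uniqueness gives $v_1=v_2$. Otherwise $d=\mathbb Ev_2-\mathbb Ev_1>0$. Consider
$$\Lambda(z)=K'(\ell(z)+d).$$
It is constant for $z\le m_0$. For $z>m_0$, as long as it is finite, its derivative is
$$\Lambda'(z)=\frac{K''(\ell(z)+d)}{K''(\ell(z))}.$$
This is positive, and it is nondecreasing because $K''$ is log-convex. So $\Lambda$ is convex. Since $v_1$ is canonical, $K'(v_1+d)$ is convex in the score. Both contracts satisfy (LIC), so Lemma 1 applies with $v=v_2$ and $q=v_1$. It shows that every deviation gains weakly less under $v_2$.

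(ii) A convex benchmark $q$ satisfies (LIC) by Appendix A.1. With $v=v_{\bar U}$, we have $d\ge\bar U-U(q,a_0)\ge0$. The function $K'(q+d)$ is convex, because $K'$ is convex and nondecreasing. Lemma 1 gives
$$U(v,a)-U(v,a_0)\le U(q,a)-U(q,a_0)\le0 .$$
With square-root utility, $\ell(z)$ is a multiple of $(z-m_0)_+$, so $v_{\bar U}$ is convex in the score. If it satisfies (GIC) and (IR) binds, it is itself the required benchmark. ∎

### 5.3 Optimal Contracts Below the Threshold

We use Laguerre's extension of Descartes' rule of signs (see Karlin 1968). Appendix A.3 proves the form that we need.

**Lemma 2 (Rule of signs).** *Let $m$ be a nonzero signed measure on $\mathbb R$ such that $F(a)=\int e^{ay}\,dm(y)$ converges absolutely on an open interval $\Theta$. Suppose that $\mathbb R$ splits into consecutive, possibly empty, intervals $I_0<\dots<I_n$ with $(-1)^{n-j}m\ge0$ on $I_j$. If $a_1,\dots,a_n\in\Theta$ are zeros of $F$, counted with multiplicity, then $F(a)/\prod_i(a-a_i)$, extended by continuity, is strictly positive on $\Theta$.*

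**Lemma 3 (Profitable deviations form an interval).** *Assume Condition 3. Let $v=\ell(g)$ satisfy (LIC), with $g$ concave in $y$. If $b_1\le b_2$ are zeros of $D_v$ in $\Theta$, counted with multiplicity, then*
$$D_v(a)=-(a-b_1)(a-b_2)Q(a)\quad\text{with }Q>0\text{ on }\Theta.$$
*In particular, $\{D_v>0\}$ is an interval.*

*Proof.* Put $z=\hat c+U(v,a_0)$ and $\delta=v-z$, and extend $c$ to $\Theta$ by Condition 3(b). Since $v$ grows at most linearly, the identity
$$e^{\psi(a)}(a-a_0)^2D_v(a)=\int\delta(y)e^{ay}\,d\nu(y)$$
holds on $\Theta$. By (LIC), the right side has a double zero at $a_0$, so $D_v$ is analytic.

By (1) and $v\ge0$,
$$\{\delta>0\}=\{z<0\}\cup\{g>K'(z_+)\}.$$
Both sets on the right are intervals, because $z$ and $K'(z_+)$ are convex and $g$ is concave. So $\delta$ has weak signs $-,+,-,+,-$ on five consecutive, possibly empty, intervals.

Next we show that $\delta\nu\ne0$. At a zero of $\delta$, either $z=0$, or $z>0$ and $g=K'(z)$. The first case occurs at no more than two points, by strict convexity of $z$. The second also occurs at no more than two points: three would contradict the concavity of $g$, since $z$ is strictly convex and $K'$ is convex and strictly increasing. Condition 3(a) then gives $\delta\nu\neq0$.

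Apply Lemma 2 to $m=-\delta\nu$, with $n=4$ and zeros $a_0,a_0,b_1,b_2$. This gives the factorization. If $D_v$ has fewer than two zeros, then $\{D_v>0\}$ is clearly an interval. ∎

*Proof of Theorem 2.* Proposition 1 with $B=\mathcal A$ gives the unique solution $v^*=\ell(g)$, with $g$ concave. The function $D_{v^*}$ is nonpositive on $\mathcal A$. By Lemma 3 it cannot vanish at two distinct points of $\mathcal A$, for it would be positive between them. Every best response other than $a_0$ is such a zero. This proves (i).

The measure $\eta$ is concentrated on this zero set. If $\eta=0$, then $v^*$ solves the relaxed problem by Proposition 1, and the first-order approach is valid. Otherwise $\eta$ is a point mass at some $\hat a$. This point maximizes $D_{v^*}$ on $\mathcal A$, with value zero. This proves (ii).

For (iii), let $v$ satisfy (2) and (3). Suppose that $D_v(a)>0$ for some $a\in\mathcal A$. We treat $a>\hat a$; the other case is symmetric. Then (3) gives $D_v'(\hat a)\le0$.

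- If $D_v'(\hat a)=0$, then $\hat a$ is a double zero, and Lemma 3 gives $D_v\le0$ everywhere.
- If $D_v'(\hat a)<0$, then $D_v$ has a zero $b_2\in(\hat a,a)$, and Lemma 3 gives $D_v>0$ on $(\hat a,b_2)$.

Both cases are contradictory. So $v$ satisfies (GIC), and Proposition 1 shows that it is optimal. ∎

## 6 Applications

### 6.1 Closed-Form Bounds

Suppose that Condition 1 holds and $c(a)=\mathbb E_a\hat c$, where $\hat c$ is square integrable, bounded below, and convex in the score. Then $q=\hat c-\inf\hat c$ gives the agent the same payoff, $-\inf\hat c$, from every action. It is therefore a convex benchmark, and the first-order approach is valid whenever
$$\bar U\ge-\inf\hat c.\tag{4}$$

**Table 1: Unbiased estimators of powers of the action**

| Output | Power | Estimator |
|---|---|---|
| Poisson with mean $a$ | $a^j$, $j=1,2,\dots$ | $y(y-1)\cdots(y-j+1)$ |
| Binomial $(n,a)$ | $a^j$, $j=1,\dots,n$ | $\binom yj\big/\binom nj$ |
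| Geometric on $\{1,2,\dots\}$ with mean $a$ | $a^j$, $j=1,2,\dots$ | $y(y+1)\cdots(y+j-1)/j!$ |
| Gamma with shape $n$ and scale $a$ | $a^p$, $p\ge1$ | $y^p\,\Gamma(n)/\Gamma(n+p)$ |
| Lognormal with median $a$ and log-variance $\sigma^2$ | $a^p$, $p>0$ | $y^pe^{-p^2\sigma^2/2}$ |

The score is affine in $y$ in the first four rows and in $\log y$ in the last. Each estimator is nonnegative, square integrable, and convex in the score, after linear interpolation between integers in the discrete cases. So (4) proves Corollary 1(i). Part (ii) uses a call option as the benchmark and is proved in Appendix A.4.

Theorem 1(ii) also gives explicit bounds for general convex costs.

- With Poisson, binomial, or gamma output, a benchmark proportional to $y$ gives validity for $\bar U\ge a_0c'(a_0)-c(a_0)$.
- With Gaussian output and $c''\ge\kappa>0$, the cost lies above the parabola of curvature $\kappa$ that is tangent to it at $a_0$. The benchmark for that parabola gives validity for $\bar U\ge(1-\pi/4)\kappa\sigma^2+c'(a_0)^2/(2\kappa)-c(a_0)$.

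### 6.2 Option Contracts

**Corollary 2.** *In the setting of Corollary 1(i), suppose that $\inf_{\mathcal A}c=0$. Whenever the cost-minimization problem is feasible, its solution is the relaxed solution at $\max\{\bar U,0\}$. With log utility and Poisson, binomial, or gamma output, the optimal wage therefore has the form $(\alpha+\beta y)_+$ at every reservation utility.*

*Proof.* By (GIC) and $v\ge0$, we have $U(v,a_0)\ge-\inf_{\mathcal A}c=0$. Replacing $\bar U$ by $\max\{\bar U,0\}$ thus leaves the problem unchanged, and Corollary 1(i) applies. With log utility, a canonical contract pays $(\lambda+\mu s-w_0)_+$. ∎

In these models, the first-order approach fails exactly when the relaxed solution gives the agent less than she can secure by doing nothing.

### 6.3 Many Tasks

Let the agent choose $a\in\mathbb R^n$ at cost $a^\top Qa/2$, and let $y\sim N(a,\Sigma)$, with $Q$ and $\Sigma$ positive definite. This is a technology of the kind studied by Holmström and Milgrom (1991), here with separable utility, limited liability, and unrestricted contracts.

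**Corollary 3.** *Let $\bar\theta$ be the largest eigenvalue of $Q\Sigma$, and let $\bar U\ge(1-\pi/4)\bar\theta$. For every $a_0\ne0$ at which the problem is feasible, the optimal contract is $\ell\big(\lambda+\mu\,(Qa_0)^\top(y-a_0)\big)$ for some $\lambda\ge0$ and $\mu>0$.*

*Proof.* Put $\beta=Qa_0$. Keep only (IR) and the local constraint in the direction $\Sigma\beta$, which reads $\mathbb E[v\,\beta^\top(y-a_0)]=\beta^\top\Sigma\beta$. By Proposition 1, the solution $v$ of this relaxation has the stated form.

Now consider the one-task model with action $t=\beta^\top a$, output $\beta^\top y\sim N(t,\beta^\top\Sigma\beta)$, and cost $t^2/(2\beta^\top Q^{-1}\beta)$. At $t_0=\beta^\top a_0$, its constraints (IR) and (LIC) are the two that we kept. So $v$ is its relaxed solution. In this model,
$$\kappa\sigma^2=\frac{\beta^\top\Sigma\beta}{\beta^\top Q^{-1}\beta}\le\bar\theta,$$
so $v$ implements $t_0$ by Corollary 1(ii). By the Cauchy–Schwarz inequality, the true cost of $a$ is at least the one-task cost of $\beta^\top a$, with equality at $a_0$. Hence $v$ implements $a_0$. ∎

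### 6.4 Numerical Methods

**Corollary 4.** *In the setting of Theorem 2(ii), let $v_b$ solve $\mathcal P(\{b\})$ for a trial action $b\in\mathcal A$. Either $v_b=v^*$, or $\{a\in\mathcal A:D_{v_b}(a)>0\}$ is an interval that contains $\hat a$ and excludes $b$.*

*Proof.* The set is an interval by Lemma 3, and it excludes $b$ by feasibility. If it excludes $\hat a$, then $v_b$ is feasible for $\mathcal P(\{\hat a\})$ and costs no more than $v^*$. By Proposition 1, $v^*$ is the unique solution of that problem. ∎

This gives a bisection algorithm. Solve $\mathcal P(\{b\})$, a convex problem with three multipliers, at the midpoint $b$ of the current bracket. Stop if no deviation is profitable. Otherwise keep the half on the side of the profitable deviations. After $n$ steps, $\hat a$ is located within $2^{-n}$ times the length of $\mathcal A$.

## 7 Discussion

### 7.1 Principal's Problem versus Cost Minimization

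The bounds $\bar U\ge0$ and $\bar U\ge(1-\pi/4)\kappa\sigma^2$ do not depend on $a_0$. Suppose that $\mathcal A\subseteq[0,\infty)$ and that the relevant bound holds. Then every interior action is implemented by the same contract in the true and relaxed problems.

The same is true at endpoints, where the local constraint is an inequality. A flat wage is optimal at the lowest action. At the highest action, the constraint is $\mathbb E[vs]\ge c'(a_0)$. Since $\mu>0$, the canonical solution remains optimal under this inequality. It satisfies (GIC) by Corollary 1, applied on a slightly larger interval.

So, **for any revenue function, the principal's problem and its first-order relaxation have the same solutions** at these reservation utilities. Below the bounds, Theorem 2 gives the cost of each interior action under Condition 3. The monotonicity in Theorem 1(i) concerns a fixed action, and we do not claim it when the action is chosen optimally.

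### 7.2 Importance of Assumptions and Counterexamples

***Monotone curvature.*** It may seem obvious that a higher reservation utility helps the first-order approach. In fact, Condition 2 is exactly what this requires.

**Proposition 2.** *If Condition 2 fails, there is a binomial technology and a smooth increasing cost for which the first-order approach is valid at one reservation utility and fails at a higher one.*

This applies to every CRRA coefficient in $(1/2,1)$, although the bounds in Corollary 1 still hold for these agents.

***Estimable cost.*** Convexity of the cost cannot replace Condition 3(b).

**Proposition 3.** *Let output be $N(a,1)$ and let $\mathcal A$ be compact. For every $n$, there is a strictly increasing, strictly convex cost such that the optimal contract at $\bar U=0$ does not solve $\mathcal P(B)$ for any $B$ with fewer than $n$ elements.*

***Scope.*** We do not treat technologies that violate Condition 1, or CRRA coefficients below $1/2$. Azevedo and Wolff (2025) cover some of these cases at high reservation utility, so our results do not contain all of theirs. With bounded utility, the threshold may also lie above every feasible reservation utility.

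### 7.3 Literature Review

***Validity of the first-order approach.*** Rogerson (1985), Jewitt (1988), Conlon (2009), Jung and Kim (2015), Kirkegaard (2017), and Chade and Swinkels (2020) give sufficient conditions. Chade and Swinkels, in particular, use crossing arguments and study exponential families. Chaigneau, Edmans, and Gottlieb (2022) explain the difficulty created by limited liability.

The closest method is that of Jung, Kim, and Lee (2024). To our knowledge, the idea of comparing the relaxed contract with a proxy that it crosses twice is theirs, as is Condition 1. As we recall that paper, its proxies are affine or exponential in the score and yield sufficient conditions. The underlying inequality goes back to Karlin and Novikoff (1963). We add the use of another relaxed solution as the proxy, which yields the threshold, and the use of arbitrary nonnegative convex proxies, which yields necessity and the sharp constants.

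***Reservation utility.*** Azevedo and Wolff (2025) are our starting point, and we borrow their model and much of their terminology. Corollary 1 proves the pattern that they observe numerically. Gutiérrez (2024) gives examples in which the Holmström–Jewitt solution breaks down at low reservation utility. According to Azevedo and Wolff, Opp (2025) proves validity for exponential output at some parameter values, and they and Opp independently derive option contracts under log utility. Corollary 2 establishes that form at every reservation utility.

***Solutions without the first-order approach.*** Grossman and Hart (1983) introduced the separation between cost minimization and the choice of action. Adding constraints at distant best responses goes back to Mirrlees (1999) and Araujo and Moreira (2001). Ke (2012) proposes contracts with one such constraint, as in (2). Ke and Ryan (2018a, 2018b) develop single-constraint methods under monotone likelihood ratios. Theorem 2 instead bounds the number of best responses from primitives, at every interior intended action, and proves that local conditions are sufficient. Proposition 3 shows that, at a fixed action, such a bound requires some restriction on cost.

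## 8 Conclusion

In the standard Gaussian, Poisson, and gamma models with quadratic cost, the moral hazard problem can be solved at every reservation utility. Above an explicit bound, the usual first-order formula is correct. Where that formula fails, it needs one more term, and first-order conditions at two actions determine the contract.

# Appendix

## A Proofs

### A.1 Global Implies Local Incentive Compatibility

Let $v\ge0$ be square integrable and satisfy (GIC). Put $R=f(y\mid a)/f(y\mid a_0)$. Differentiability in quadratic mean says that $2(\sqrt R-1)=(a-a_0)s+o(|a-a_0|)$ in $L^2$. Since $R-1\ge2(\sqrt R-1)$,
$$c(a)-c(a_0)\ge\mathbb E[v(R-1)]\ge(a-a_0)\mathbb E[vs]+o(|a-a_0|).$$
Letting $a\to a_0$ from each side gives (LIC).

### A.2 Proof of Proposition 1

When $B=\emptyset$, omit all terms involving $h$, $D$, and $\eta$.

**Step 1: The constraints.** Write $\mathcal A=[\underline a,\bar a]$. Since $a_0$ is interior, Taylor's formula near $a_0$ and direct estimation elsewhere give $|h_a|\le C(r_{\underline a}+r_{\bar a})$, uniformly in $a$. Extend $D_v$ to all contracts by
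$$D_v(a)=\mathbb E[vh_a]-\frac{c(a)-c(a_0)-(a-a_0)c'(a_0)}{(a-a_0)^2}.$$
This is affine in $v$ and, by dominated convergence, continuous in $a$. The same bound justifies the use of Fubini's theorem below.

**Step 2: Separation.** Let $C_B$ be the value of $\mathcal P(B)$. Let $M$ be the set of $(x_0,x_1,x_2,z)\in\mathbb R^3\times C(B)$ such that some contract $v$ has
$$x_0\ge\mathbb EK(v)-C_B,\quad x_1\ge\bar U-U(v,a_0),\quad x_2=c'(a_0)-\mathbb E[vs],\quad z\ge D_v .$$
The set $M$ is convex. It has nonempty interior, since $\mathbb E[vs]$ takes more than one value. By the definition of $C_B$, the origin is not interior to $M$.

The Hahn–Banach and Riesz theorems give a nonzero $(\alpha,\lambda,\mu,\eta)$, with $\alpha,\lambda,\eta\ge0$, such that every contract satisfies
$$\alpha\big(\mathbb EK(v)-C_B\big)+\Gamma(v)\ge0,$$
where
$$\Gamma(v)=\lambda\big(\bar U-U(v,a_0)\big)+\mu\big(c'(a_0)-\mathbb E[vs]\big)+\int_B D_v\,d\eta .$$
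Up to a constant, $\Gamma(v)=-\mathbb E[gv]$. Also, $\Gamma\le0$ on feasible contracts.

**Step 3: $\alpha>0$.** If $\alpha=0$, a feasible contract maximizes $\mathbb E[gv]$ over all contracts. Since $v<\bar u$, a contract can be raised slightly on part of any set of positive probability. So $g\le0$ almost surely. But $\mathbb Eg=\lambda\ge0$, so $\lambda=0$ and $g=0$ almost surely.

If $\eta\ne0$, then $g$ is strictly concave in $y$ and has at most two zeros. Hence $\eta=0$, and then $\mu=0$. This contradicts Step 2. Normalize $\alpha=1$.

**Step 4: Existence and uniqueness.** The function $v^*=\ell(g)$ minimizes $K(x)-gx$ pointwise. Since $g$ is concave, $g_+$ and $v^*$ are bounded by a multiple of $1+|s|$. Also $K(v^*)\le gv^*$. So $v^*$ is a contract.

Put $\mathcal L=\mathbb EK+\Gamma$. For every feasible $v$, strong convexity of $K$ gives
$$\mathbb EK(v)\ge\mathcal L(v)\ge\mathcal L(v^*)+\tfrac12K''(0)\,\mathbb E(v-v^*)^2,$$
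while Step 2 gives $\mathcal L(v^*)\ge C_B$. Hence $\mathcal L(v^*)=C_B$, and every minimizing sequence converges to $v^*$ in $L^2$.

Constraints (IR), (LIC), and $D_v(a_0)\le0$ pass to this limit, because $1$, $s$, and $h_{a_0}$ are square integrable. Along an almost surely convergent subsequence, Fatou's lemma gives $U(v^*,a)\le U(v^*,a_0)$ for the remaining $a\in B$. It also gives $\mathbb EK(v^*)\le C_B$. So $v^*$ is the unique solution. Moreover $\Gamma(v^*)=0$, which is the stated complementary slackness.

**Step 5: The converse.** A feasible contract $v=\ell(g)$ with the stated properties minimizes the associated $\mathcal L$ and has $\Gamma(v)=0$. So every feasible $v'$ satisfies $\mathbb EK(v')\ge\mathcal L(v')\ge\mathcal L(v)=\mathbb EK(v)$.

Finally, if $B=\emptyset$ and $\mu\le0$, then $v^*$ is nonincreasing in $s$. This gives $\mathbb E[v^*s]\le0<c'(a_0)$, contrary to (LIC). ∎

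### A.3 Proof of Lemma 2

We use induction on $n$. The case $n=0$ is immediate. Let $n\ge1$.

If $I_0$ or $I_n$ carries no mass, merge it with its neighbor and apply the inductive hypothesis to $m$ or $-m$. Then $F$ has no zero beyond $a_1,\dots,a_{n-1}$, a contradiction. So both intervals carry mass.

Let $t=\sup I_0$ and $H(a)=e^{-ta}F(a)$. The measure $(y-t)m$ is nonzero. It satisfies the hypothesis for $n-1$ on the intervals $I_0\cup I_1,I_2,\dots,I_n$, and its transform is $e^{ta}H'(a)$.

By Rolle's theorem, $H'$ has $n-1$ zeros in $[\min_i a_i,\max_i a_i]$, counted with multiplicity. By induction it has no others, and it is positive to the right of $\max_i a_i$. Hence $H$ is positive there. By Rolle's theorem again, $H$ has no zero beyond $a_1,\dots,a_n$. The quotient in the lemma is therefore continuous, nowhere zero, and somewhere positive. ∎

### A.4 Proof of Corollary 1(ii)

Measure actions and output in units of $\sigma$, and utility in units of $\kappa\sigma^2$, so that $\sigma=\kappa=1$. The function $b$ is even and strictly increasing in $|x|$. The continuous function $b(x)\Phi(x)=b(x)/2+x$ tends to $0$ as $x\to-\infty$ and to infinity as $x\to\infty$. So the required $x$ exists. Write $b=b(x)$.

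**Step 1: The benchmark.** Let $q=b\,(y-b/2)_+$. With $Z$ standard normal and $z=a-b/2$,
$$U(q,a)=\frac b2\,\mathbb E|z+Z|-\frac{z^2}2-\frac{b^2}8 .$$
This is even in $z$, with derivative $z\,[\,b/b(z)-1\,]$. Its maximizers are therefore $z=\pm x$, that is, $a_0=b\Phi(x)$ and $a_1=b\Phi(-x)>0$. If $x=0$, its second derivative vanishes at $a_0$.

Using $\mathbb E|x+Z|=x(2\Phi(x)-1)+2\phi(x)$, the maximum equals $\rho(x)$. So $q$ is a convex benchmark, and Theorem 1(ii) gives validity for $\bar U\ge\rho(x)$.

**Step 2: The maximum of $\rho$.** Let $x>0$ and $X=x+Z$, so that $b=2\,\mathbb EX/\mathbb E\operatorname{sgn}X$. The envelope theorem gives
$$\rho'(x)=b'(x)\Big[\frac{\mathbb E|X|}2-\frac b4\Big]=-b'(x)\,\frac{\operatorname{Cov}(|X|,\operatorname{sgn}X)}{2\,\mathbb E\operatorname{sgn}X}.$$
The covariance is positive, because $\mathbb E\big[\operatorname{sgn}X\,\big|\,|X|\big]=\tanh(x|X|)$ increases in $|X|$. Since $\rho$ is even, $\rho(x)\le\rho(0)=1-\pi/4$.

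**Step 3: Sharpness.** With square-root utility, $\ell(z)=\beta(z-m_0)_+$, where $\beta>0$ is fixed and $m_0\to\infty$ as $w_0\to\infty$. Thus $q$ is canonical, with multiplier $\lambda=m_0+bx/\beta$. This is positive for large $w_0$, so $q$ solves the relaxed problem at $\rho(x)$.

Let $v$ solve the relaxed problem at $\bar U<\rho(x)$. Then $d:=\rho(x)-U(v,a_0)>0$. Otherwise uniqueness would give $v=q$. The multipliers of $q$ are determined by its values past the strike, so we would have $\lambda>0$ with (IR) slack, contrary to Proposition 1.

Put $\delta=q-v-d$. Since $v$ is convex and nonnegative, the set $\{\delta>0\}=\{b(y-b/2)>v+d\}$ is an interval. Also $\delta=-d\neq0$ at low outputs, and $\mathbb E\delta=\mathbb E[\delta s]=0$. Lemma 2 with $n=2$ shows that $\mathbb E_a\delta/(a-a_0)^2<0$ for every $a$, including in the limit $a\to a_0$. That is, $D_v>D_q$ everywhere.

By Step 1, $D_q(a_1)=0$. So $D_v(a_1)>0$, and $v$ violates (GIC). ∎

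### A.5 Proof of Proposition 2

Choose $0<x_1<x_2<\bar u$ with $(\log K'')'(x_1)>(\log K'')'(x_2)$, and put $d=x_2-x_1$. Then $\Lambda(z)=K'(\ell(z)+d)$ is strictly concave near $K'(x_1)$.

Let output be binomial with two trials, with $\mathcal A=[1/4,3/4]$ and $a_0=1/2$. For small $\varepsilon>0$, the implicit function theorem gives canonical contracts $v_i=\ell(\lambda_i+\mu_is)$ with $\mathbb Ev_i=x_i$ and $\mathbb E[v_is]=\varepsilon$. Here $\mu_i>0$, and $(\lambda_i,\mu_i)\to(K'(x_i),0)$ as $\varepsilon\to0$.

The difference $\delta=v_2-v_1-d$ is orthogonal to $1$ and $s$. On the three outcomes it therefore equals $\beta\cdot(1,-1,1)$ for some $\beta$. It has the sign of $\lambda_2+\mu_2s-\Lambda(\lambda_1+\mu_1s)$, which is strictly convex in $s$. Hence $\beta>0$.

Take $c(a)=\mathbb E_av_1$. By Proposition 1, $v_1$ and $v_2$ solve the relaxed problem at $\bar U=0$ and $\bar U=d$, respectively. We have
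$$U(v_1,a)=0,\qquad U(v_2,a)=d+\beta(1-2a)^2 .$$
So $v_1$ satisfies (GIC) and $v_2$ does not. Adding a small positive multiple of $(a-1/2)^2$ to $c$ removes the ties under $v_1$ and preserves the conclusion. ∎

### A.6 Proof of Proposition 3

Choose distinct actions $a_1,\dots,a_n<a_0$ in $\mathcal A$. Let $v=\ell(g)$, where
$$g=\varepsilon\Big[s+\sum_{i=1}^n(1-r_{a_i})\Big].$$
The function $g$ is increasing in $y$ and unbounded above. For small $\varepsilon>0$, the contract $v$ vanishes for $y\le\max\mathcal A+1$. The first two derivatives of $f(y\mid a)$ in $a$ are positive when $y>a+1$. So $G(a)=\mathbb E_av$ has $G'>0$ and $G''>0$ on $\mathcal A$.

Put $c(a)=G(a)+\varepsilon'\prod_{i=0}^n(a-a_i)^2$, with $\varepsilon'>0$ small enough that $c$ is strictly increasing and strictly convex. Then $U(v,a)\le0$, with equality at $a_0,\dots,a_n$. By Proposition 1, $v$ is optimal at $\bar U=0$.

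Suppose that $v$ also solves $\mathcal P(B)$ for a finite set $B$. Take a nondegenerate compact interval $J$ on which $v>0$. Let $\xi$ be bounded, supported on $J$, and orthogonal to $1$, $s$, and every $h_b$ with $b\in B$. Then $v\pm t\xi$ is feasible for small $t$, so $\mathbb E[K'(v)\xi]=\mathbb E[g\xi]=0$.

On $J$, the function $g$ is therefore a linear combination of $1$, $s$, and the $h_b$. The functions $1,y,y^2$, together with distinct nonconstant exponentials, are linearly independent on $J$. Hence $B$ contains $a_1,\dots,a_n$. ∎
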